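\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\title{Regularity up to the final time without duality\\ for congestion-penalized Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prosinski and Santambrogio proved that, in a first-order Mean Field Game with a local congestion cost on the torus, a suitable function of the optimal density belongs to $H^1$ on every time interval $[t_1,T]$ with $t_1>0$. We give a short proof of this theorem under the same assumptions. The minimizer is compared with two deformations of itself: one deletes a thin layer of time before $T$, and the other doubles it. The cost of the layer cancels in the sum, so that nothing needs to be known about the solution near $T$. The argument uses only convexity and a change of variables.
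\end{abstract}

\section{Introduction}

Mean Field Games, due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, model the equilibria of a large population of identical agents. When the motion is deterministic and each agent pays a price determined by the density at its own position, equilibria can be found by minimizing a convex functional; see \cite{Car} and the survey \cite{BCS}. The basic example, on the flat torus $\Td$, is
\[
\min\left\{\int_0^T\!\!\int_{\Td}\Big(\frac12 m|v|^2+\frac12m^2\Big)+\int_{\Td}\Psi\,dm_T\;:\;\partial_tm+\nabla\cdot(mv)=0,\ m_0=\overline{m_0}\right\}.
\]
The main theorem of Prosinski and Santambrogio \cite{PS} states that, if $\Psi\in C^{1,1}$, the optimal $m$ belongs to $H^1_{loc}((0,T]\times\Td)$. For a general congestion cost $G(m)$, it gives the same conclusion for a function $J(m)$ which measures the convexity of $G$. The difficult part is the time derivative near $t=T$.

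Their proof uses the method of regularity via duality, which originates in the work of Brenier on incompressible fluids \cite{Br} and was developed in \cite{AF,CMS,San}. To reach $t=T$, they rewrite the problem in the Wasserstein space and prove a conservation law for the energy. From this law and a semicontinuity argument they deduce that $m_T$ has a density satisfying a sharp inequality, and they then prolong the solution beyond $T$. Later, for power-like costs and more general Hamiltonians, Graber and M\'esz\'aros \cite{GM} obtained space estimates on all of $[0,T]$ for regular data, together with an $L^1$ bound on the time derivative when the Hamiltonian has quadratic growth. For the planning problem, \cite{GMST} gives $L^2$ bounds on the time derivative inside $(0,T)$. These two results do not contain the $L^2$ bound up to $T$.

In this paper we prove the theorem of \cite{PS} with no dual problem, Wasserstein calculus, conservation law or estimate on $m_T$. We obtain it in the weighted form
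\[
\int_0^T\!\!\int_{\Td}t^2\big(|\partial_tJ(m)|^2+|\nabla J(m)|^2\big)\,dx\,dt<\infty .
\]
The new point is a pair of competitors. The first discards the time layer $(T-r,T)$. The second spends about twice as long in this layer, while drifting along $-\nabla\Psi$. In the sum of their costs the layer is counted $0+2$ times, just as in twice the optimal cost. It therefore cancels, and we never have to estimate it.

The other ingredients are known. From \cite{PS} we keep the plan of bounding the excess cost of shifted copies of the minimizer, and the use of the maps $x\mapsto x-s\nabla\Psi(x)$ near the final time. Deducing difference-quotient estimates directly from minimality and convexity is a variational form of Nirenberg's method; see Savar\'e \cite{Sav}. Adding the costs of two opposite perturbations is the usual way to prove semiconcavity in optimal control \cite{CS}, and it is used for Mean Field Games in \cite{GMST}.

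Section \ref{SecMod} fixes the problem and Section \ref{SecPrel} contains two elementary lemmas. Space derivatives are treated in Section \ref{SecSpace}. Time derivatives are treated in Section \ref{SecTime}, which ends with the main result, Theorem \ref{main}.

\section{The model and its variational formulation}\label{SecMod}

Each agent chooses a path $x(\cdot)$ in $\Td$ and pays
\[
\int_0^T\Big(\frac12|x'(t)|^2+g\big(m(t,x(t))\big)\Big)dt+\Psi(x(T)),
\]
where $m$ is the density of the population and $g$ is increasing. Formally, at equilibrium the agents move with velocity $v=-\nabla\varphi$, where $\varphi$ is their value function. Since $\varphi(T,\cdot)=\Psi$, one expects $v=-\nabla\Psi$ at the final time. This motivates the construction in Section \ref{SecTime}, but the proofs use only the following variational problem, in which $G'=g$.

Let $Q=(0,T)\times\Td$ and let $\overline{m_0}$ be a probability measure on $\Td$. We denote by $\Hc$ the set of measurable pairs $(m,v)$ such that $m\ge0$, both $m$ and $mv$ are in $L^1(Q)$, and $\partial_tm+\nabla\cdot(mv)=0$ holds weakly with initial datum $\overline{m_0}$. Such an $m$ has a weakly continuous representative $t\mapsto m_t$ with values in probability measures, and
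\begin{equation}\label{CE}
\int_0^S\!\!\int_{\Td}m\,(\partial_t\phi+v\cdot\nabla\phi)=\int_{\Td}\phi(S,\cdot)\,dm_S-\int_{\Td}\phi(0,\cdot)\,d\overline{m_0}
\end{equation}
for all $S\in[0,T]$ and $\phi\in C^1$ (see \cite[Lemma 8.1.2]{AGS}). Since $m,mv\in L^1(Q)$, mollification and dominated convergence extend \eqref{CE} to Lipschitz $\phi$.

Given a convex function $G:[0,\infty)\to\R$, the cost of $(m,v)\in\Hc$ is
\[
\B(m,v)=\int_Q\Big(\frac12m|v|^2+G(m)\Big)+\int_{\Td}\Psi\,dm_T .
\]
By a \emph{minimizer} we mean a pair of finite cost that minimizes $\B$ over $\Hc$. As in \cite{PS}, we assume $\Psi\in C^{1,1}(\Td)$ and the following.
\begin{description}
\item[(Hsuper)] $G(s)/s\to+\infty$ as $s\to\infty$.
\item[(Hpol)] There are $C,a_0>0$ such that $G((1+a)s)\le(1+Ca)G(s)+C$ for all $s>0$ and $0<a<a_0$.
\end{description}
Let $G^*$ be the Legendre transform of $G$. Regularity is expressed through any function $J$ for which there are a function $J_*$ and a constant $c>0$ with
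\begin{equation}\label{QP}
G(s)+G^*(p)\ge sp+c\,|J(s)-J_*(p)|^2\qquad\text{for all } s\ge0,\ p\in\R .
\end{equation}
Typical choices are $J(s)=s^{q/2}$ for $G(s)=s^q/q$ with $q>1$, and $J(s)=\sqrt s$ for $G(s)=s\log s-s$; see \cite{PS,San}.

By (Hsuper), $G$ is bounded from below. Adding constants to $G$ and $\Psi$ affects neither the minimizers nor the assumptions, so we normalize
\[
G\ge1,\qquad\int_{\Td}\Psi\,d\overline{m_0}=0 .
\]
From now on $(m,v)$ is a fixed minimizer. The letter $C$ and the symbol $O(\cdot)$ refer to constants depending only on $d$, $T$, $G$, $c$, $\Psi$ and $\B(m,v)$.

\section{Preliminary results on convexity and deformations}\label{SecPrel}

The first lemma takes the place of the duality theorem.

\begin{lemma}\label{convex}
We have $J(m)\in L^2(Q)$ and, for every $(\tilde m,\tilde v)\in\Hc$,
\[
\frac c2\,\|J(\tilde m)-J(m)\|_{L^2(Q)}^2\le\B(\tilde m,\tilde v)-\B(m,v).
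\]
\end{lemma}

\begin{proof}
Let $s_0,s_1\ge0$ be distinct and let $p$ be a subgradient of $G$ at $s=(s_0+s_1)/2>0$, so that $G^*(p)=sp-G(s)$. Adding \eqref{QP} at $(s_0,p)$ and at $(s_1,p)$, and using $\xi^2+\eta^2\ge\frac12(\xi-\eta)^2$, we get
\begin{equation}\label{mid}
G(s_0)+G(s_1)-2G\Big(\frac{s_0+s_1}2\Big)\ge\frac c2\,|J(s_0)-J(s_1)|^2 .
\end{equation}
In particular $J$ is continuous on $(0,\infty)$ and $|J-J(0)|^2\le CG$, so $J(m)\in L^2(Q)$.

Define $(\hat m,\hat v)\in\Hc$ by $2\hat m=m+\tilde m$ and $2\hat m\hat v=mv+\tilde m\tilde v$. The kinetic energy is convex in $(m,mv)$ and the terminal cost is linear. Hence minimality and \eqref{mid} give
\[
2\B(m,v)\le2\B(\hat m,\hat v)\le\B(m,v)+\B(\tilde m,\tilde v)-\frac c2\,\|J(\tilde m)-J(m)\|_{L^2(Q)}^2.\qedhere
\]
\end{proof}

All our competitors are images of $(m,v)$ under a change of variables.

\begin{lemma}\label{deform}
Let $0<S\le T$ and let $\Phi(t,x)=(\tau(t),X(t,x))$ be a bi-Lipschitz map of $[0,S]\times\Td$ onto $[0,T]\times\Td$ with $\Phi(0,x)=(0,x)$. Set
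\[
j=|\det D_xX|,\qquad z=\partial_tX+D_xX\,v,
\]
and define $(\tilde m,\tilde v)$ by $\tilde m\circ\Phi=m/j$ and $\tilde v\circ\Phi=z/\tau'$. Then $(\tilde m,\tilde v)\in\Hc$ and
\begin{align}
\B(\tilde m,\tilde v)&=\int_0^S\!\!\int_{\Td}\Big(\frac{m|z|^2}{2\tau'}+\tau'j\,G\Big(\frac mj\Big)\Big)+\int_{\Td}\Psi(X(S,\cdot))\,dm_S\label{cost1}\\
&=\int_0^S\!\!\int_{\Td}\Big(\frac{m|z|^2}{2\tau'}+m\,z\cdot\nabla\Psi(X)+\tau'j\,G\Big(\frac mj\Big)\Big).\label{cost2}
\end{align}
\end{lemma}

\begin{proof}
The Jacobian of $\Phi$ is $\tau'j$, so $\tilde m,\tilde m\tilde v\in L^1(Q)$. For $\phi\in C^1$, we change variables, use the chain rule, and apply \eqref{CE} to the Lipschitz function $\phi\circ\Phi$:
\begin{align*}
\int_Q\tilde m\,(\partial_t\phi+\tilde v\cdot\nabla\phi)&=\int_0^S\!\!\int_{\Td}m\,\big(\tau'\,(\partial_t\phi)\circ\Phi+z\cdot(\nabla\phi)\circ\Phi\big)\\
&=\int_{\Td}\phi(T,X(S,\cdot))\,dm_S-\int_{\Td}\phi(0,\cdot)\,d\overline{m_0}.
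\end{align*}
Thus $(\tilde m,\tilde v)\in\Hc$, and $\tilde m_T$ is the image of $m_S$ under $X(S,\cdot)$. The same change of variables gives \eqref{cost1}. Taking $\phi(t,x)=\Psi(x)$ in the last display turns \eqref{cost1} into \eqref{cost2}.
\end{proof}

Finally, recall that for $f\in L^2(Q)$ and $h\in\R^d$ the quotients
\begin{equation}\label{quot}
\frac{f(t,x)-f(t,x-\ve th)}{\ve}\qquad\text{and}\qquad\frac{f(t,x)-f((1-\ve)t,x)}{\ve}
\end{equation}
converge in distributions on $Q$, as $\ve\downarrow0$, to $t\,h\cdot\nabla f$ and $t\,\partial_tf$ respectively. A uniform $L^2(Q)$ bound on a quotient therefore passes to its limit.

\section{Space regularity}\label{SecSpace}

In space we use the translations of \cite[Section 4]{PS}, with the factor $t$ in place of a cut-off function.

\begin{theorem}\label{space}
We have $\|t\,\nabla J(m)\|_{L^2(Q)}\le C$.
\end{theorem}

\begin{proof}
For $h\in\R^d$, apply Lemma \ref{deform} with $S=T$ and $\Phi(t,x)=(t,x+th)$. This gives a pair $(m^h,v^h)$ with $m^h(t,x)=m(t,x-th)$. Here $j=\tau'=1$ and $z=v+h$, so by \eqref{cost1}
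\begin{multline*}
\B(m^h,v^h)+\B(m^{-h},v^{-h})-2\B(m,v)\\
=T|h|^2+\int_{\Td}\big(\Psi(x+Th)+\Psi(x-Th)-2\Psi(x)\big)\,dm_T(x)\le C|h|^2 .
\end{multline*}
Since $\B(m^{-h},v^{-h})\ge\B(m,v)$, Lemma \ref{convex} gives $\|J(m^h)-J(m)\|_{L^2(Q)}\le C|h|$. This bounds the first quotient in \eqref{quot} for $f=J(m)$.
\end{proof}

\section{Time regularity}\label{SecTime}

We first put (Hpol) in the form in which it will be used.

\begin{lemma}\label{pol}
There is $j_0\in(0,1)$ such that
\[
j\,G(s/j)\le(1+C|j-1|)\,G(s)\qquad\text{for all } s\ge0,\ j\in[j_0,2].
\]
\end{lemma}

\begin{proof}
Fix $a\in(0,a_0)$ and let $j_0=1/(1+a)$. The function $F(j)=jG(s/j)$ is convex on $(0,\infty)$, and $F(1)=G(s)$. Since $G\ge1$, (Hpol) gives $F(j_0)\le CG(s)$, and the convexity of $G$ gives $F(2)\le G(s)+G(0)\le CG(s)$. It remains to bound $F$ by its chords on $[j_0,1]$ and $[1,2]$.
\end{proof}

Let $r>0$ be small. We define two competitors through Lemma \ref{deform}.

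\medskip
\noindent\emph{Deleting the last layer.} The pair $(m^-,v^-)$ corresponds to $S=T-r$ and $\Phi(t,x)=(\alpha_-t,x)$, where $\alpha_-=T/(T-r)$. Thus
\[
m^-(t,x)=m\big((1-r/T)\,t,\,x\big).
\]

\noindent\emph{Doubling the last layer.} The pair $(m^+,v^+)$ corresponds to $S=T$ and $\Phi=(\tau,X)$, where
\[
X(t,x)=x-(t-T+r)_+\nabla\Psi(x)
\]
and $\tau$ is chosen as follows. If $r\Lip(\nabla\Psi)\le1/2$, the maps $X(t,\cdot)$ are uniformly bi-Lipschitz homeomorphisms of $\Td$, by the contraction principle, and $j=1+O(r)$. By Lemma \ref{pol} there is a constant $\kappa>0$, independent of $r$, such that $jG(m/j)\le(1+\kappa r)G(m)$ for small $r$. We set $\mu=2/(1+\kappa r)$, so that
\begin{equation}\label{mu}
\mu\,j\,G(m/j)\le2G(m).
\end{equation}
Let $\tau$ be the continuous function with $\tau(0)=0$ and $\tau(T)=T$ that has slope $\mu$ on $[T-r,T]$ and slope $\alpha_+=(T-\mu r)/(T-r)$ on $[0,T-r]$. Then $\Phi$ is bi-Lipschitz.

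\begin{proposition}\label{key}
For all sufficiently small $r>0$,
\[
\B(m^-,v^-)+\B(m^+,v^+)\le2\B(m,v)+Cr^2 .
\]
\end{proposition}

\begin{proof}
Let $e^\pm$ be the integrands in \eqref{cost2} for the two competitors, and let
\[
e=\tfrac12m|v|^2+m\,v\cdot\nabla\Psi+G(m)
\]
be the integrand for the identity map. We have to prove
\begin{equation}\label{split}
\int_0^{T-r}\!\!\int_{\Td}(e^-+e^+-2e)+\int_{T-r}^T\int_{\Td}(e^+-2e)\le Cr^2 .
\end{equation}

For $t<T-r$, both maps have $X=x$, $j=1$ and $z=v$. Since $\mu=2+O(r)$, we have $\alpha_\pm=1\mp r/T+O(r^2)$, and hence $1/\alpha_\pm=1\pm r/T+O(r^2)$. Therefore
\begin{align*}
e^-+e^+-2e&=\Big(\frac1{\alpha_-}+\frac1{\alpha_+}-2\Big)\frac{m|v|^2}2+(\alpha_-+\alpha_+-2)\,G(m)\\
&\le Cr^2\big(m|v|^2+G(m)\big),
\end{align*}
and the first integral in \eqref{split} is at most $Cr^2$.

For $t>T-r$, write $b=\nabla\Psi(x)$. Since $\nabla\Psi$ is bounded and Lipschitz,
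\[
z=v-b+O(r|v|),\qquad\nabla\Psi(X)=b+O(r),\qquad\frac1{2\tau'}=\frac1{2\mu}=\frac14+O(r).
\]
Consequently
\begin{align*}
\frac{|z|^2}{2\mu}+z\cdot\nabla\Psi(X)&\le\frac14|v-b|^2+(v-b)\cdot b+Cr(1+|v|^2)\\
&=|v|^2+2\,v\cdot b-\frac34|v+b|^2+Cr(1+|v|^2).
\end{align*}
As $|v|^2\le2|v+b|^2+C$, the negative square absorbs the error $Cr|v|^2$ when $r$ is small. Multiplying by $m$ and adding \eqref{mu}, we obtain
\begin{equation}\label{layer}
e^+-2e\le Cr\,m-\tfrac12\,m|v+\nabla\Psi|^2 .
\end{equation}
The layer carries total mass $\int_{T-r}^T\int_{\Td}m=r$, so the second integral in \eqref{split} is also at most $Cr^2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Psi\in C^{1,1}(\Td)$, let $G$ be convex and satisfy (Hsuper) and (Hpol), and let $J$ satisfy \eqref{QP}. If $(m,v)$ is a minimizer of $\B$, then $J(m)\in L^2(Q)$ and
\[
\|t\,\partial_tJ(m)\|_{L^2(Q)}+\|t\,\nabla J(m)\|_{L^2(Q)}\le C .
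\]
In particular, $J(m)\in H^1_{loc}((0,T]\times\Td)$.
\end{theorem}

\begin{proof}
Since $\B(m^+,v^+)\ge\B(m,v)$, Lemma \ref{convex} and Proposition \ref{key} give
\[
\frac c2\,\|J(m^-)-J(m)\|_{L^2(Q)}^2\le\B(m^-,v^-)-\B(m,v)\le Cr^2 .
\]
With $\ve=r/T$, this bounds the second quotient in \eqref{quot} for $f=J(m)$, and hence $t\,\partial_tJ(m)$, in $L^2(Q)$. The remaining claims are Lemma \ref{convex} and Theorem \ref{space}.
\end{proof}

\begin{remark}
Assumption (Hsuper) was used only to bound $G$ from below, and (Hpol) only for one value of $a$.
\end{remark}

\begin{remark}
The left-hand side of \eqref{split} is nonnegative by minimality. Keeping the last term in \eqref{layer}, we find for small $r$
\[
\frac1r\int_{T-r}^T\int_{\Td}m\,|v+\nabla\Psi|^2\le Cr .
\]
Thus the terminal condition $v=-\nabla\Psi$, which suggested the competitor $(m^+,v^+)$, follows in a quantitative form from the same comparison.
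\end{remark}

\end{document}
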